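\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper, hmargin=3cm, vmargin=3.2cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{quest}[equation]{Question}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\MTSO}{\operatorname{MTSO}}
\newcommand{\Sep}{\operatorname{Sep}}

\begin{document}

\title[Vanishing of $K$-theory classes]{The $K$-theory classes that vanish on all odd-dimensional manifold bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

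\begin{abstract}
Ebert proved that the odd signature operator has trivial family index on every bundle of closed oriented odd-dimensional manifolds. We study which other $K$-theory classes of the Madsen--Tillmann--Weiss spectrum $\MTSO(n)$, $n$ odd, have this property. For $n=3$ all of them do, integrally. For $n\geq 5$ and an odd prime $p$, the $p$-adic classes with this property are exactly those obtained from the signature symbol by Adams operations. This classifies the universal self-adjoint elliptic operators with identically vanishing family index in all odd dimensions. We also show that the Madsen--Tillmann--Weiss map of a $3$-manifold bundle is zero in mod $p$ cohomology for every odd $p$, which answers a question of Ebert at these primes. For $p=2$ we prove this under a condition on the hyperbolic pieces of the fibre.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

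\section{Introduction and statement of results}

A smooth bundle $E\to B$ of closed oriented $n$-manifolds has a Madsen--Tillmann--Weiss map
\[
\alpha_E:\Sigma^\infty B_+\to \MTSO(n).
\]
A generalized cohomology class $x$ of $\MTSO(n)$ therefore defines a characteristic class $x(E):=\alpha_E^*x$. Examples are the generalized Miller--Morita--Mumford classes and, by the Atiyah--Singer theorem, the family indices of universal elliptic operators. We say that $x$ \emph{vanishes universally} if $x(E)=0$ for all such bundles over finite CW complexes.

In even dimensions, Galatius and Randal-Williams \cite{GRW} showed that every nonzero cohomology class of $\Omega_0^\infty\MTSO(n)$ is detected by a bundle. Odd dimensions behave differently. Let $\sigma\in K^1(\MTSO(n))$ be the symbol class of the odd signature operator. The main theorem of Ebert's paper \cite{Eb1} is that
\begin{equation}\label{ebert}
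\sigma \text{ vanishes universally for every odd } n.
\end{equation}
Randal-Williams \cite{RW} extended this vanishing to topological block bundles, in $KO[\frac12]$-theory and in symmetric $L$-theory. Ebert \cite{Eb3} studied the version for higher signatures, and Hebestreit and Perlmutter \cite{HP} constructed an infinite loop space that replaces $\Omega^\infty\MTSO(n)$ for highly connected fibres. All these vanishing results concern the signature.

Here we ask for the strongest form of \eqref{ebert}, that is, for all the universally vanishing classes in $K$-theory. In dimension three, the restriction to the signature operator turns out to be unnecessary.

\begin{thm}\label{three}
For every bundle $E\to B$ of closed oriented $3$-manifolds over a finite complex, the map $\alpha_E^*:K^*(\MTSO(3))\to K^*(B)$ is zero. The same holds in $p$-adic $K$-theory $K_p$, for every prime $p$.
\end{thm}

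The ring $\Lambda=\bZ_p[[\bZ_p^\times]]$ acts on $K_p$ through the stable Adams operations, so \eqref{ebert} implies that all of $\Lambda\sigma$ vanishes universally. Theorem \ref{three} goes beyond this formal consequence. For example, the symbol of the odd signature operator twisted by the tangent bundle does not lie in $\Lambda\sigma$ for any irregular prime $p$ (see \S\ref{ktheory}). In higher dimensions there are no such additional classes.

\begin{thm}\label{high}
Let $n\geq5$ be odd and let $p$ be an odd prime. A class in $K^1_p(\MTSO(n))$ vanishes universally if and only if it lies in $\Lambda\sigma$.
\end{thm}

Recall from \cite[\S3.2]{Eb1} that an operator is \emph{universal} if its symbol is induced from an $SO(n)$-equivariant symbol on $\bR^n$. For such operators we obtain a complete answer, with no prime excluded.

\begin{cor}\label{operators}
Let $n$ be odd. A universal self-adjoint elliptic operator has trivial family index on all bundles of closed oriented $n$-manifolds if and only if $n=3$ or its symbol class is an integer multiple of $\sigma$.
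\end{cor}

The closest earlier result to Theorem \ref{high} is Theorem A of \cite{Eb2}, which asserts that the components of the $\cL$-class span the universally vanishing classes in rational cohomology. We neither use nor reprove it.\footnote{In the arXiv version of \cite{Eb2}, the five-dimensional case rests on the claim that fibre integration along the universal $\bC P^2$-bundle, from the degree $4d+4$ part of $\bQ[p_1,p_2]$ to $H^{4d}(BSU(3);\bQ)$, has a one-dimensional kernel. For $d=5$ the source has dimension $4$ and the target has dimension $2$. For this reason we give an independent argument.}

The method of Theorem \ref{three} also applies to ordinary cohomology. Ebert showed that $\alpha_E^*$ is zero in rational cohomology for $n=3$, and in mod $p$ cohomology in certain degrees. He asked whether it is ever nonzero mod $p$ \cite[\S6]{Eb1}. Call a $3$-manifold \emph{$3$-exceptional}, respectively \emph{$2$-exceptional}, if a hyperbolic JSJ piece of one of its prime summands has an orientation-preserving isometry that preserves a cusp and acts on its first homology with order $3$, respectively $4$. For $p\geq5$, no manifold is $p$-exceptional.

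\begin{thm}\label{cohomology}
Let $E\to B$ be a bundle over a finite complex whose fibre is a closed oriented $3$-manifold $M$.
\begin{enumerate}
\item The map $\alpha_E^*:H^*(\MTSO(3);\bF_p)\to H^*(B;\bF_p)$ is zero for every odd prime $p$.
\item If $p$ is any prime and $M$ is not $p$-exceptional, then $\alpha_E^*$ is zero with coefficients in $\bZ_{(p)}$ and in $\bF_p$.
\end{enumerate}
\end{thm}

Thus $\alpha_E^*$ is always zero with coefficients in $\bZ[\frac16]$. It is zero with integer coefficients for all connected sums of geometric manifolds and graph manifolds. We do not decide the exceptional cases of (2), nor the case $p=2$ of Theorem \ref{high}.

\subsection{Outline of the paper}

Section \ref{background} collects what we need about the spectra $\MTSO(n)$. In section \ref{bordism} we simplify $3$-manifold bundles by fibrewise bordisms. This uses geometrization, the known homotopy types of diffeomorphism groups of prime $3$-manifolds, and the sphere systems of Boyd, Bregman and Steinebrunner \cite{BBS1}. Theorem \ref{three} is proved in section \ref{dimthree}. In section \ref{dimhigh} we construct test bundles by surgery and deduce Theorem \ref{high} and Corollary \ref{operators}. Section \ref{finite} proves Theorem \ref{cohomology} and states the remaining problems.

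\section{Background on Madsen--Tillmann--Weiss spectra}\label{background}

We use the conventions of \cite{Eb1}, and we use Bott periodicity without comment. The completion theorem \cite{AtSeg} gives $K^1(BG)=0$ for every compact Lie group $G$.

\subsection{The $K$-theory of $\MTSO(2m+1)$}\label{ktheory}

Let $n=2m+1\geq3$. The exact sequence of the pair $(D^n,S^{n-1})$ gives
\[
K^1_{SO(n)}(\bR^n)=R(SO(2m))/R(SO(n)),\qquad K^0_{SO(n)}(\bR^n)=0,
\]
and a self-adjoint symbol is represented by its positive eigenspace. The ring $R(SO(2m))$ is free over $R(SO(n))$ on $1$ and the representation on self-dual $m$-forms. The positive eigenspace of the signature symbol is the sum of the self-dual or anti-self-dual $m$-forms and the forms of degree less than $m$. Hence $\sigma$ is a free generator of $K^1_{SO(n)}(\bR^n)$. The Thom isomorphism and the completion theorem give
\[
K^1(\MTSO(n))=K^0(BSO(n))\cdot\sigma,\qquad K^0(\MTSO(n))=0,
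\]
and likewise for $K_p$. The symbol classes of universal operators have the form $V\sigma$ with $V\in R(SO(n))$. Modulo any power of the augmentation ideal, every class has this form (with coefficients in $\bZ_p$ in the $p$-adic case).

Let $\eta:\MTSO(k)\to\Sigma\MTSO(k+1)$ be the standard map. Up to sign, $\eta^*\sigma\in K^0(\MTSO(2m))$ is the symbol of the even signature operator. Restrict further to the maximal torus, with characters $t_1,\dots,t_m$, and invert the Euler class. Up to a global sign, $x=V\sigma$ then becomes
\begin{equation}\label{gx}
g_x=V(t_1,\dots,t_m)\prod_{i=1}^m c(t_i),\qquad c(t)=\frac{t+1}{t-1}.
\end{equation}
The map $x\mapsto g_x$ is injective, and $g_{\psi^bx}(t)=g_x(t^b)$. If $t_i=e^{z_i}$, then an element of $\Lambda$ multiplies each homogeneous component of $g_x$ by a $p$-adic integer. We have
\begin{equation}\label{bern}
c(e^z)=\sum_{k\geq0}b_kz^{2k-1},\qquad b_k=\frac{2B_{2k}}{(2k)!}\neq0 .
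\end{equation}

For example, let $n=3$ and let $V$ be the standard representation minus $3$. Then $g_x=t-t^{-1}$. For $k\geq1$, its component of degree $2k-1$ is $2k/B_{2k}$ times that of $g_\sigma$. So $x\notin\Lambda\sigma$ if $p$ is irregular.

\subsection{Boundaries and bordism}\label{boundaries}

Let $W\to B$ be a bundle of compact oriented $(k+1)$-manifolds. Its collapse map is a nullhomotopy of $\eta\circ\alpha_{\partial W}$. If a closed bundle $E$ is glued from two such bundles along their common boundary, then $\alpha_E$ is the loop in $\Omega^{\infty-1}\MTSO(k+1)$ formed by the two nullhomotopies. See \cite{GMTW} and \cite[\S7.2]{Eb1}. We call two closed bundles over $B$ \emph{bordant} if their difference is of the form $\partial W$. For ordinary cohomology, the next observation is due to Giansiracusa and Tillmann \cite{GT}.

\begin{lem}\label{invariance}
Let $x$ be a class of $\MTSO(3)$ in $K$-theory, or in cohomology with coefficients in $\bZ_{(p)}$ or $\bF_p$. Then $x(E)$ depends only on the bordism class of $E$.
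\end{lem}

\begin{proof}
It suffices to see that $x$ lies in the image of $\eta^*$. In $K$-theory this holds because the fibre of $\eta$ is $\Sigma^\infty BSO(4)_+$ and $K^1(BSO(4))=0$. In cohomology it holds because $H^*(BSO(4))\to H^*(BSO(3))$ is onto.
\end{proof}

The components of the fibres of $E\to B$ form a finite covering $B'\to B$, and $x(E)$ is the transfer of the class of $E\to B'$. We may therefore assume that fibres are connected whenever this is convenient.

\section{Bundles of $3$-manifolds up to bordism}\label{bordism}

\subsection{Removing spheres}

Boyd, Bregman and Steinebrunner \cite{BBS2} associate with each bundle of $3$-manifolds a bundle of its irreducible summands. We need a bordism from a bundle to such a bundle of summands. We obtain it by a parametrized form of the classical construction of Schottky manifolds.

\begin{prop}\label{spheres}
Every bundle of closed oriented $3$-manifolds is bordant to a bundle whose fibres are disjoint unions of irreducible manifolds.
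\end{prop}

\begin{proof}
Let the fibre $M$ be connected and reducible. If $M=S^1\times S^2$, then by \cite{Ha2} the structure group reduces to the orthogonal bundle automorphisms of $S^1\times\bR^3$ that cover isometries of $S^1$. These extend over $S^1\times D^3$, so the bundle bounds.

Otherwise, let $\Sep(M)$ be the topological poset of systems $\Sigma$ of disjoint, pairwise non-parallel, essential spheres that cut $M$ into punctured irreducible manifolds. Its nerve is contractible \cite{BBS1}. Call a component of the cut manifold \emph{spherical} if it is a punctured $S^3$. Below, spaces of germs are understood as simplicial sets of smooth families.

\textit{Step 1: filling data.} A filling datum for $\Sigma$ has two parts. The first is a germ of a flat conformal structure along the union of $\Sigma$ and the spherical components. We require each sphere of $\Sigma$ to be round, that is, to have a neighbourhood conformal to a neighbourhood of the equator in $S^3$.

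By Liouville's theorem, the cut manifold can then be capped off canonically by round balls. The non-spherical components become a closed manifold $P$ with irreducible components. Each spherical component becomes a simply connected closed conformally flat manifold, hence a conformal $S^3$. It is therefore canonically the boundary of a compactified hyperbolic $4$-space. In the same way, each cap $D$ is the ideal boundary of a compactified half-space $\fh(D)$.

The second part of the datum is a germ of a neat embedding $\coprod_{D\subset P}\fh(D)\to P\times[0,\infty)$ which extends the conformal charts near the caps in $P\times0$.

Given a datum, take $P\times[0,\infty]$ together with the hyperbolic $4$-spaces and remove all the half-spaces. Glue the exposed hyperplanes in pairs, by the isometries that extend the identifications of their boundary spheres. The result is a smooth bordism $W$ from $M$ to $P$.

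\textit{Step 2: the space of filling data for $\Sigma$ is contractible.} The structures near a single sphere $S$ form the quotient of the space of germs of diffeomorphisms $(M,S)\to(S^3,S^2)$ by the M\"obius stabilizer of $S^2$. By Smale's theorem both are equivalent to $O(3)\times O(1)$, so the quotient is contractible.

The structures near a spherical component $K$ form the quotient, by the oriented M\"obius group, of the space of germs of oriented embeddings $K\to S^3$ with round boundary. By the Smale conjecture \cite{Ha3}, the roundness condition does not change the homotopy type of this embedding space, which is that of $\Diff^+(S^3)\simeq SO(4)$. So this quotient is contractible as well. Restriction to the germs along $\partial K$ is a fibration, by isotopy extension. This deals with the first part of the datum. The choices for the second part form a contractible space, by the rescaling argument that proves the uniqueness of collars.

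\textit{Step 3: compatibility.} Let $\Sigma\subset\Sigma'$ and fix a datum for $\Sigma'$. Each spherical component for $\Sigma$ is a union of spherical components for $\Sigma'$, so the conformal structure restricts. A non-spherical component $K$ for $\Sigma$ contains exactly one non-spherical component $K'$ for $\Sigma'$. The complement of $K'$ in the capped-off $K$ consists of conformally flat balls with round boundary. These are canonically the caps of $K'$.

Thus $P$ is the same for both systems, and the caps for $\Sigma$ are round balls inside the caps for $\Sigma'$. Hence the second part of the datum restricts too. The bordism $W$ is also the same for both systems, because gluing along a sphere of $\Sigma'\setminus\Sigma$ only puts back part of a half-space that had been removed. These identifications are natural under diffeomorphisms and compatible with composition of inclusions.

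\textit{Step 4.} Let $X_r$ be the space of chains $\Sigma_0\subset\dots\subset\Sigma_r$ together with a filling datum for $\Sigma_r$. By Step 3, the $X_r$ form a semi-simplicial $\Diff^+(M)$-space, and it carries an equivariant family of bordisms $W$ compatible with the face maps. Its map to the nerve of $\Sep(M)$ is levelwise a fibration, by isotopy extension, and has contractible fibres by Step 2. So the Borel construction of $\|X_\bullet\|$ is a model for $B\Diff^+(M)$, and it carries the required bundle of bordisms.
\end{proof}

\subsection{Removing Seifert pieces}

\begin{lem}\label{circle}
Let $E_0\subset E$ be a subbundle of compact codimension zero submanifolds which is a circle bundle over a surface bundle $S\to B$. Then $E$ is bordant to the bundle obtained by replacing $E_0$ with the associated disc bundle over $\partial S$.
\end{lem}

\begin{proof}
Reduce the structure group of $E_0\to S$ to $O(2)$, and attach the associated disc bundle to $E\times[0,1]$ along $E_0\times1$.
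\end{proof}

\begin{defn}
A bundle of closed oriented $3$-manifolds is \emph{tame} if it contains a subbundle whose fibre is a possibly empty union $T$ of disjoint tori, such that the complement of an open tubular neighbourhood has a compact Lie group as structure group.
\end{defn}

\begin{prop}\label{tame}
Let $M\neq T^3$ be closed, connected, oriented and irreducible. Then every oriented $M$-bundle is bordant to a tame bundle. If $M$ is not $3$-exceptional (respectively $2$-exceptional), we can arrange that no monodromy element preserves a torus of $T$ and acts on its homology with order $3$ (respectively $4$).
\end{prop}

\begin{proof}
We use geometrization and the following known results. Sections 4 and 5 of \cite{BBS1} give an account of them.

If $M$ is hyperbolic or non-Haken, then $\Diff(M)$ is equivalent to a compact group of isometries. This is the generalized Smale conjecture, whose proof was completed in \cite{BK}. If $M$ is flat or a Sol manifold, then $\Diff(M)$ is equivalent to the group of affine diffeomorphisms, by \cite{Wald,Ha1,Iv}. That group is compact, except for $T^3$ and for the flat manifold with holonomy $\bZ/2$. In the compact cases we take $T=\emptyset$. For holonomy $\bZ/2$, the affine group preserves the Seifert fibration given by the orbits of its identity component.

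In all remaining cases $M$ is Haken, and the space of torus systems isotopic to its JSJ system is contractible \cite{Ha1,Iv}. So the bundle contains a fibrewise JSJ system. On the hyperbolic pieces the structure group reduces to finite isometry groups. On the Seifert pieces it reduces to fibre-preserving diffeomorphisms, because the components of the space of Seifert fibrations are contractible \cite[\S3.9]{HKMR} and the fibrations are unique up to isotopy. The one exception to uniqueness here is the twisted interval bundle over the Klein bottle, for which we always use the fibration over the M\"obius band.

Remove saturated tubular neighbourhoods of the singular fibres from the Seifert pieces, and apply Lemma \ref{circle} to what is left of these pieces. The new fibre consists of hyperbolic pieces and solid tori, glued along a system $T$ of tori. If a torus of $T$ has solid tori on both sides, then their meridians differ. For a JSJ torus this is the minimality of the JSJ system. For the torus around a singular fibre, it holds because a regular fibre is not a meridian.

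It follows that the monodromy acts on $H_1(T)$ through a finite group. Indeed, a subgroup of finite index acts trivially on each hyperbolic piece and fixes each oriented meridian. Now $\Diff^+(S^1\times D^2)$ is equivalent to the group of maps $(z,w)\mapsto(az,bz^kw)$ and their complex conjugates, with $a,b\in S^1$ and $k\in\bZ$ \cite{Ha1,Iv}. Its components act faithfully on the homology of the boundary. So the structure group of the cut-open bundle reduces to a Lie group with compact identity component and finitely many components.

Finally, an element of order $3$ or $4$ in $GL_2(\bZ)$ has determinant $1$ and preserves no slope. A monodromy element that acts in this way on a torus of $T$ preserves both sides, and neither side can be a solid torus. It is therefore induced by an isometry of a hyperbolic piece.
\end{proof}

\section{The vanishing theorem in dimension three}\label{dimthree}

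Over a finite complex, a power of the augmentation ideal acts trivially. So it suffices to prove Theorem \ref{three} for $x=V\sigma$ with $V\in R(SO(3))$. Regard $x$ as a map $\Omega^{\infty-1}\MTSO(3)\to\bZ\times BU$. For a closed oriented surface $F$, composing with $\eta\circ\alpha$ gives a map
\[
\phi:B\Diff^+(F)\to\bZ\times BU .
\]
Up to sign, it is the family index of the signature operator of $F$, twisted by $V$. This index is nonzero in general, even for tori. The following weaker property is enough for us.

\begin{lem}\label{linear}
If $F$ is a disjoint union of tori, then $\phi$ factors up to homotopy through $B\Pi$, where $\Pi=\pi_0\Diff^+(F)$.
\end{lem}

\begin{proof}
Let $F$ be connected. Then $\Diff^+(F)\simeq T^2\rtimes SL_2(\bZ)$ by \cite{EE}, and $SL_2(\bZ)=C_4*_{C_2}C_6$. Since $K^1(B(T^2\rtimes C_2))=0$, the Mayer--Vietoris sequence shows that $\phi$ is determined by its restrictions to the compact groups $T^2\rtimes C_4$ and $T^2\rtimes C_6$. There it is the equivariant index
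\[
\pm V\bigl(H_1(F;\bR)\oplus\bR\bigr)\otimes\bigl(H^{1,0}(F)-H^{0,1}(F)\bigr).
\]
Translations act trivially on these representations, and the resulting virtual representations of $C_4$ and $C_6$ agree on $C_2$. Hence $\phi$ comes from $BSL_2(\bZ)$.

In general, $\phi$ is the transfer of the class for one torus along the covering given by the components of $F$. Both that class and the covering are pulled back along $B\Diff^+(F)\to B\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By Lemma \ref{invariance} and Propositions \ref{spheres} and \ref{tame}, we may assume that $E$ has fibre $T^3$ or is tame.

A $T^3$-bundle has an affine structure group, so its vertical tangent bundle is pulled back from $B$. By the projection formula $x(E)$ is a multiple of $\sigma(E)$, which is zero by \eqref{ebert}.

Let $E$ be tame. Write the fibre as $N\cup_F(T\times[-1,1])$, where the $N$-bundle has compact structure group $G_1$. The structure group of the tubular neighbourhood reduces to the group $G_2$ of orientation-preserving affine diffeomorphisms of $T\times[-1,1]$ that preserve the product structure. The identity component of $G_2$ is a torus, and $\pi_0G_2\to\Pi=\pi_0\Diff^+(F)$ is injective.

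The bundle $E$ is pulled back from the homotopy fibre product
\[
BG_1\times_{B\Diff^+(F)}BG_2 .
\]
By \S\ref{boundaries}, the two halves provide nullhomotopies of $\phi$ over $BG_1$ and over $BG_2$, and $x(E)$ is the map to $\Omega(\bZ\times BU)$ formed from them. Choose a factorization of $\phi$ as in Lemma \ref{linear}. The same two nullhomotopies then define a map
\[
BG_1\times_{B\Pi}BG_2\to\Omega(\bZ\times BU)
\]
from which $x(E)$ is pulled back. Each component of the source is the classifying space of a group
\[
G=\{(g_1,g_2)\in G_1\times G_2 : [g_1]=\gamma[g_2]\gamma^{-1}\in\Pi\},\qquad\gamma\in\Pi .
\]
This group is an extension of an open subgroup of $G_1$ by a torus, so it is compact. Thus $K^1(BG)=0$, and $x(E)=0$.
\end{proof}

\section{Higher dimensions}\label{dimhigh}

In this section $n=2m+1$ with $m\geq2$, and $p$ is odd. Fix a universally vanishing class $x\in K_p^1(\MTSO(n))$. We must show that $x\in\Lambda\sigma$. Put
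\[
u=\partial g_x,\qquad v=\partial g_\sigma,\qquad\text{where }\partial=t_1\frac{\partial}{\partial t_1}.
\]
Both $u$ and $v$ are invariant under $t_1\mapsto t_1^{-1}$, and change sign under $t_i\mapsto t_i^{-1}$ for $i\geq2$.

\subsection{Test bundles}

Cyclic group actions were used to detect characteristic classes of surface bundles in \cite{AKU,MT}. We combine them with a twisting along a circle, as in the loop space construction of \cite{Eb2}. For $q=p^r$ and $a\in((\bZ/q)^\times)^m$, write $\zeta^a=(\zeta^{a_1},\dots,\zeta^{a_m})$.

\begin{prop}\label{test}
Let $\zeta$ be a primitive $q$-th root of unity. There is an element $\mu_q\in\bQ_p[(\bZ/q)^\times]$, acting by Galois automorphisms, such that $u(\zeta^a)=\mu_q\,v(\zeta^a)$ for all $a$.
\end{prop}

\begin{proof}
Let $G$ be the group of $q$-th roots of unity. Let $J$ be the set of pairs $j=(H,a)$, where $1\neq H\subset G$ is a subgroup and $a\in((\bZ/q)^\times)^m$. Let $L_j=S^{2m-1}/H$ be the lens space with weights $a$.

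Form the connected sum of the cylinders $L_j\times I$, and do surgery on circles to kill the kernel of the map from its fundamental group onto $G$. This gives a compact oriented $2m$-manifold $Y$ with $\pi_1Y=G$. Filling the boundary spheres of its universal cover with linear discs gives a closed $G$-manifold $N$.

Rotation of the first coordinate is a loop of diffeomorphisms of $L_j$. It defines a Dehn twist $\delta_j$ of $Y$, supported in a collar of $L_j\times0$. For $\mathbf n\in\bZ^J$ put $\delta_{\mathbf n}=\prod\delta_j^{n_j}$. Call $\mathbf n$ \emph{realizable} if $\delta_{\mathbf n}$ is pseudo-isotopic to the identity relative to $\partial Y$.

\textit{Step 1: the realizable elements span a subspace of codimension at most $(q-1)/2$ in $\bQ^J$.} We use the smooth surgery exact sequence of groups
\[
L^s_{2m+2}(\bZ G)\to\mathcal S^s_\partial(Y\times I)\to\mathcal N_\partial(Y\times I),
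\]
which is available because $\dim(Y\times I)\geq5$ \cite[\S10]{Wall}. Addition is stacking in the $I$-direction.

By obstruction theory, the space of self-equivalences of $L_j$ has finite fundamental group. So some power $\delta_j^d$ is homotopic to the identity by a homotopy supported in the collar. This homotopy defines an element $\xi_j\in\mathcal S^s_\partial(Y\times I)$. Its normal invariant comes from $[\Sigma^2(L_j)_+,G/O]$. That group is finite, because $H^{4i-2}(L_j;\bQ)=0$ for $i\geq1$. After increasing $d$, we may therefore assume that every $\xi_j$ comes from the $L$-group.

Now $L^s_{2m+2}(\bZ G)\cong L_{2m+2}(\bZ)\oplus\bZ^{(q-1)/2}$ by \cite[\S13A]{Wall}. The first summand acts through the finite group $bP_{2m+2}$. So the $\xi_j$ generate an abelian group of rank at most $(q-1)/2$. If $\sum n_j\xi_j=0$, then there is a diffeomorphism of $Y\times I$ that equals the identity on $Y\times0\cup\partial Y\times I$ and equals $\delta_{d\mathbf n}$ on $Y\times1$. Hence $d\mathbf n$ is realizable.

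\textit{Step 2: the bundle associated with a realizable $\mathbf n$.} The map $\delta_{\mathbf n}$ is isotopic to the identity by an isotopy that rotates the boundary. Combining this isotopy with the pseudo-isotopy gives a diffeomorphism of $Y\times S^1$ which rotates $L_j\times0$ exactly $n_j$ times as one runs around $S^1$. It lifts and extends to a $G$-equivariant diffeomorphism of $N\times S^1$. Let $Z$ be the mapping torus. Its Borel construction is an $(N\times S^1)$-bundle $E\to S^1\times BG$, and
\[
x(E)\in K^1_p(S^1\times BG)=R(G)\otimes\bZ_p .
\]
This group is the inverse limit over finite skeleta, so $x(E)=0$.

We compute the character of $x(E)$. If $x=V\sigma$ with $V\in R(SO(n))$, then up to sign $2x(E)$ is the equivariant index of the signature operator of $Z$ twisted by $V$; see \cite[\S4.3]{Eb1}. The fixed set of $\omega\in G\setminus1$ in $Z$ consists of $2$-tori, one for each disc of $N$ that $\omega$ preserves. For the $[G:H]$ discs over $L_j\times0$, the normal bundle is a sum of line bundles of weights $a_1,\dots,a_m$. The first has degree $\pm n_j$, with a sign independent of $j$, and the others are trivial. For the remaining discs all degrees are zero. By the fixed point formula \cite{AS} and \eqref{gx}, the character of $x(E)$ at $\omega$ is, up to a global sign,
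\[
F_x(\mathbf n)(\omega)=\sum_{j=(H,a),\ \omega\in H}[G:H]\,n_j\,(\partial g_x)(\omega^a).
\]
By continuity this holds for all $x\in K_p^1(\MTSO(n))$. So $F_x(\mathbf n)=0$ for realizable $\mathbf n$. By \eqref{ebert}, also $F_\sigma(\mathbf n)=0$.

\textit{Step 3: the rank of $F_\sigma$.} Choose a generator $\omega_H$ of each subgroup $H\neq1$. Then $F_\sigma$ is a linear map
\[
F_\sigma:\bQ^J\to\prod_{H\neq1}\bQ(\omega_H)^{\pm},
\]
where $\pm$ denotes the $(-1)^{m+1}$-eigenspace of complex conjugation. The target has dimension $(q-1)/2$.

The Galois conjugates of $c(\omega_H)$ span $\bQ(\omega_H)^-$. Indeed, their sum against an odd character $\chi$ is a nonzero multiple of $L(1,\chi)$. Varying only $a_2$, we conclude that the numbers $v(\omega_H^a)$ span $\bQ(\omega_H)^\pm$. The map $F_\sigma$ is triangular with respect to the chain of subgroups, so it is onto. By Steps 1 and 2 the realizable elements span its kernel. Therefore $\ker F_\sigma\subset\ker F_x$.

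\textit{Step 4.} Suppose that $\sum_an_av(\zeta^a)=0$. By triangularity, we can add terms with $H\neq G$ to obtain an element of $\ker F_\sigma$. These terms do not contribute at $\zeta$, so $\sum_an_au(\zeta^a)=0$. Thus $v(\zeta^a)\mapsto u(\zeta^a)$ defines a $\bQ_p$-linear map on $\bQ_p(\zeta)^\pm$, and this map is Galois equivariant. By the normal basis theorem it is given by an element of the group ring.
\end{proof}

\subsection{Passage to the Iwasawa algebra}

We use the following elementary fact about power series over the integers of a finite extension of $\bQ_p$.
\begin{itemize}
\item[$(*)$] Suppose that for infinitely many $r$, the series $f(S_1,\dots,S_k)$ vanishes whenever all $1+S_i$ are primitive $p^r$-th roots of unity. Then $f=0$.
\end{itemize}
Indeed, by Weierstrass division $f$ lies in the ideal generated by the cyclotomic polynomials $\Phi_{p^r}(1+S_i)$. So $f$ is zero modulo a uniformizer, and we can divide and repeat.

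\begin{proof}[Proof of Theorem \ref{high}]
The classes in $\Lambda\sigma$ vanish universally by \eqref{ebert}. For the converse we keep the notation above.

\textit{Step 1: measures.} The series $u$ and $v$ have poles of order at most $2$ along each $t_i=1$. Let $b=1+p$, and let $\psi_i$ be the substitution $t_i\mapsto t_i^b$. The operator $\prod_i(\psi_i-b^{-1})(\psi_i-b^{-2})$ removes these poles. It turns $u$ and $v$ into integral power series in the $t_i-1$, that is, into measures on $\bZ_p^m$. Let $\hat u,\hat v$ be the restrictions of these measures to $(\bZ_p^\times)^m$.

We regard $\hat u$ and $\hat v$ as functions of characters $\chi_1,\dots,\chi_m$ of $\bZ_p^\times$, where $\chi_1$ is even and the others are odd. On each component of this space of characters they are elements of $\bZ_p[[S_1,\dots,S_m]]$, with $1+S_i=\chi_i(b)$.

We have $\hat v=\prod_i\ell_i(\chi_i)$. Up to a twist and the factors introduced above, each $\ell_i$ is the Kubota--Leopoldt $p$-adic zeta function \cite[Ch.~12]{Wash}. We need two of its properties. First, $\ell_i$ is nonzero at nontrivial characters of finite order, where its value is a nonzero multiple of $L(-1,\chi_1)$ or $L(0,\chi_i)$. Second, on no component is $\ell_i$ divisible by $p$. This is the Ferrero--Washington theorem \cite{FW}.

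Let all $\chi_i$ be primitive of conductor $q$. Multiply the identity of Proposition \ref{test} by $\prod\chi_i(a_i)^{-1}$ and sum over $a$. After cancelling Gauss sums we obtain
\begin{equation}\label{gauss}
\hat u(\chi_1,\dots,\chi_m)=(\chi_1\cdots\chi_m)(\mu_q)\cdot\hat v(\chi_1,\dots,\chi_m).
\end{equation}

\textit{Step 2: the ratio $\hat u/\hat v$ depends only on $\chi_1\cdots\chi_m$.} Let $\epsilon_1,\dots,\epsilon_m$ be even characters of finite order with product $1$. By \eqref{gauss},
\[
\hat u(\chi\epsilon)\,\hat v(\chi)=\hat u(\chi)\,\hat v(\chi\epsilon)
\]
whenever all $\chi_i$ are primitive of the same sufficiently large conductor. By $(*)$ this holds for all $\chi$. A second application of $(*)$ extends it to all even continuous $\epsilon_i$ with product $1$. Now specialize $\chi_2,\dots,\chi_m$ to $\bZ_p$-valued characters at which the $\ell_i$ do not vanish. We find that $\hat u/\hat v=\mu(\chi_1\cdots\chi_m)$ for an element $\mu$ of the total ring of fractions of $\Lambda$. We take $\mu$ to be zero on characters of parity $(-1)^m$.

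\textit{Step 3: $\mu\in\Lambda$.} On a component, write $\mu$ as a reduced fraction in $\bZ_p[[S]]$, and let $e$ be a prime factor of the denominator. The substitution $S=\prod(1+S_i)-1$ is part of a change of coordinates, so it preserves primality and coprimality. Therefore $e(\prod(1+S_i)-1)$ divides $\hat v$, and hence divides some $\ell_i(S_i)$.

By the Ferrero--Washington theorem, $e$ is not $p$. So we may take $e$ to be a distinguished polynomial. Since $m\geq2$, the zero set of $e(\prod(1+S_i)-1)$ projects onto the whole $S_i$-disc. This forces $\ell_i=0$, a contradiction.

\textit{Step 4.} Let $q\geq p^2$. Since $m\geq2$ and $p$ is odd, every character modulo $q$ of parity $(-1)^{m+1}$ is a product of primitive characters $\chi_i$ of the prescribed parities. By \eqref{gauss} and the non-vanishing of $\hat v$, the elements $\mu$ and $\mu_q$ agree on all these characters. Hence $u-\mu v$ vanishes at all the points $\zeta^a$. Clearing denominators and applying $(*)$ gives $u=\mu v$.

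Define $\mu'\in\Lambda$ by $d\mu'(y)=y^{-1}d\mu(y)$. Then $\partial(g_x-\mu'g_\sigma)=0$. So $g_x-\mu'g_\sigma$ does not depend on $t_1$. It also changes sign under $t_1\mapsto t_1^{-1}$, so it is zero. Thus $x=\mu'\sigma$.
\end{proof}

\subsection{Application to elliptic operators}

\begin{proof}[Proof of Corollary \ref{operators}]
For $n=1$ every universal symbol class is a multiple of $\sigma$. In view of \eqref{ebert} and Theorem \ref{three}, it remains to consider a universally vanishing class $x=V\sigma$ with $n\geq5$ and $V\in R(SO(n))$.

Apply Theorem \ref{high} at any odd prime. It shows that the component of $g_x$ of degree $2k-m$ is $\lambda_k$ times that of $g_\sigma$, for some $\lambda_k$. The $\lambda_k$ are rational because both series have rational coefficients. By \eqref{bern}, the coefficient of $z_2^{2j-1}z_3^{-1}\cdots z_m^{-1}$ in $g_x$ is
\[
2^{m-2}\,b_j\sum_{k\geq0}\lambda_{j+k}\,b_k\,z_1^{2k-1}.
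\]
By \eqref{gx}, this is also $c(t_1)$ times a Laurent polynomial in $t_1$ whose degree is bounded independently of $j$. So the shifts of the sequence $(\lambda_k)$ span a finite-dimensional space, and the sequence satisfies a linear recurrence.

For $j=0$, write $V(t,1,\dots,1)c(t)=\lambda_0c(t)+\sum_{a\geq1}n_a(t^a-t^{-a})$, where the sum is finite. For $k\geq1$ we get
\[
\lambda_k-\lambda_0=\frac{2k}{B_{2k}}\sum_an_aa^{2k-1}.
\]
This tends to zero faster than any exponential. A linear recurrent sequence with this property is eventually zero. Hence all $n_a$ vanish, $\lambda_k=\lambda_0=\dim V$ for all $k$, and $x=(\dim V)\,\sigma$.
\end{proof}

\section{Ordinary cohomology in dimension three and open problems}\label{finite}

Under the Thom isomorphism, $\alpha_E^*$ sends a class in $H^*(BSO(3))$ to the fibre integral of the corresponding characteristic class of the vertical tangent bundle. We first treat compact structure groups.

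\begin{lem}\label{compact}
Let a compact Lie group $G$ act on a closed oriented $3$-manifold $M$, preserving the orientation. Then $\alpha^*$ is zero for the associated bundle over $BG$, with coefficients in $\bZ_{(p)}$ or $\bF_p$.
\end{lem}

\begin{proof}
With these coefficients, the cohomology of $BG$ is detected on finite $p$-subgroups \cite{Fe}. By transfer and inflation, we may assume that $G$ is a finite $p$-group acting effectively on a connected $M$. The isotropy groups are then cyclic or dihedral. The non-free points form a graph $\Sigma$ with cyclic edge groups, which we subdivide so that no edge is inverted. Since $M/G$ has dimension $3$, the restriction $H^k_G(M)\to H^k_G(\Sigma)$ is injective for $k\geq4$. A class on $\Sigma$ that vanishes on all isotropy groups comes from the groups $H^{k-1}(G_e)$ of the edge stabilizers.

\textit{Step 1: axes.} An \emph{axis} is a component of the fixed set of a nontrivial element. Let $\iota:C\to M$ be the immersion of the disjoint union of all axes, and let $\nu$ be its normal bundle. The stabilizer of an axis acts on a tubular neighbourhood $S^1\times D^2$ through a subgroup of $O(2)\times O(2)$. So on each axis, $\nu$ and $TC$ are pulled back from representations of the stabilizer. By the projection formula, all their characteristic classes have trivial fibre integral over $C$. Consequently the fibre integral over $M$ vanishes on the products of
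\[
\iota_!e(\nu),\qquad\iota_!1,\qquad\iota_!w_1(TC)
\]
with characteristic classes of $TM$. Here $e(\nu)$ is the twisted Euler class, and the last two classes are taken mod $2$.

\textit{Step 2: on each isotropy group, these three classes agree with $p_1$, $w_2$ and $w_3$.} The group $H^4(-;\bZ)$ of a dihedral $2$-group is detected on cyclic subgroups. Its mod $2$ cohomology is detected on elementary abelian subgroups. So it suffices to consider a nontrivial subgroup $H$ of an isotropy group which is cyclic or a four-group.

The restriction of $\iota_!y$ to $H$ is a sum of transfers of $e(\nu)y$, over the $H$-orbits of axes through the point. If no nontrivial element of $H$ fixes an axis pointwise, then its stabilizer in $H$ fixes a normal vector, and the axis contributes zero. For cyclic $H$ one axis remains, and it contributes $e(\nu)^2=p_1$, $w_2$ and $0=w_3$. For a four-group, which we only need mod $2$, three axes remain. Let $y_1,y_2,y_3$ be the nonzero classes in $H^1(H;\bF_2)$. Then these axes contribute $\sum_{i<j}y_iy_j=w_2$ and $3y_1y_2y_3=w_3$.

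\textit{Step 3.} Cyclic groups have $H^3(-;\bZ)=0$, so Step 2 gives $p_1=\iota_!e(\nu)$ in $H^4_G(M;\bZ)$. The class $w_3$ vanishes on the edge groups. So Step 2 also gives
\[
w_3\,(w_2-\iota_!1)=0,\qquad w_3\,(w_3-\iota_!w_1(TC))=0 .
\]
By Step 1, all multiples of $p_1$, $w_2w_3$ and $w_3^2$ have trivial fibre integral.

Every monomial of degree at least $4$ in $w_2$ and $w_3$ is divisible by $w_2^2\equiv p_1$, by $w_2w_3$ or by $w_3^2$. The integral of $w_3$ is $\chi(M)=0$. This settles $p=2$ with field coefficients. The remaining cases follow, because $H^*(BSO(3);\bZ)$ is spanned by the powers of $p_1$ and by Bocksteins of mod $2$ classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cohomology}]
We begin with (2). By Lemma \ref{invariance} and Propositions \ref{spheres} and \ref{tame}, we may assume that $E$ has fibre $T^3$ or is tame. In the first case the vertical tangent bundle is pulled back from the base, so all the fibre integrals vanish.

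In the tame case, write the fibre as $N\cup(T\times[-1,1])$, with compact structure group $G$ on $N$. Pass to a covering of $B$ of degree prime to $p$, and replace $G$ by an open subgroup. In this way we may assume that $\pi_0G$ is a $p$-group and that the monodromy maps onto it.

The stabilizer of a torus of $T$ then acts on its homology through a finite $p$-subgroup of $GL_2(\bZ)$. Since $M$ is not $p$-exceptional, this subgroup has no element of order $3$ or $4$. It therefore has exponent at most $2$ and is diagonalizable over $\bQ$. So we can choose slopes on the tori of $T$ that are invariant under the monodromy.

Choose a $G$-invariant flat metric on $\partial N$. By uniformization, it extends to a family of flat metrics on all level tori of the $(T\times[-1,1])$-bundle. The closed geodesics of the chosen slopes make the latter an $O(2)$-circle bundle over a bundle of annuli. By Lemma \ref{circle}, $E$ is bordant to the bundle associated with the action of $G$ on a Dehn filling of $N$. Now Lemma \ref{compact} proves (2).

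Part (1) follows from (2) if $p\geq5$. For $p=3$ it is formal. Let $U\in H^{-3}(\MTSO(3);\bF_3)$ be the Thom class. Its total Steenrod power is $U(1+p_1)^{-1}$, so $U$ generates the cohomology over the Steenrod algebra. And $\alpha_E^*U=0$ for degree reasons.
\end{proof}

Theorem \ref{cohomology} concerns the cohomology of the spectrum. Ebert also asked about the adjoint map to the infinite loop space \cite[\S6]{Eb1}. That map need not be trivial in homology.

\begin{prop}
For $M=S^3$, the map $B\Diff^+(M)\to\Omega^\infty\MTSO(3)$ is nonzero on $H_3(-;\bF_2)$.
\end{prop}

\begin{proof}
Let $G=(\bZ/2)^2$ act on $S^3$, the unit sphere of its regular representation. The composite $BG\to\Omega^\infty\MTSO(3)\to QS^0$ is the Becker--Gottlieb transfer. It is induced by the equivariant Euler characteristic $2+[G]-\sum_{|H|=2}[G/H]$ in the Burnside ring.

Consider the mod $2$ Euler class of the reduced permutation representation of $\Sigma_4$, and transfer it from $\Sigma_4\times\Sigma_{k-4}$ to $\Sigma_k$. The Euler class vanishes on intransitive subgroups, so the resulting classes are additive under disjoint union. By the Barratt--Priddy--Quillen theorem they define an additive class in $H^3(QS^0;\bF_2)$. This class is zero on $G$-sets with fewer than four elements. On the free orbit it is the product of the three nonzero elements of $H^1(G;\bF_2)$, which is nonzero.
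\end{proof}

Our arguments leave the following problems open. Both concern only the primes $2$ and $3$.

\begin{quest}
Does Theorem \ref{cohomology}\,(2) hold for $p$-exceptional manifolds? In particular, is there a $2$-exceptional $3$-manifold for which $\alpha^*$ is nonzero in mod $2$ cohomology?
\end{quest}

\begin{quest}
Does Theorem \ref{high} hold for $p=2$? Since $g_\sigma\equiv1$ modulo $2$, the class $\frac12(\psi^3\sigma-\sigma)$ exists in $K^1_2(\MTSO(n))$. Does it vanish universally for odd $n\geq5$?
\end{quest}

\end{document}
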